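\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\usepackage[nameinlink]{cleveref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\crefname{dfn}{Definition}{Definitions}
\crefname{prp}{Proposition}{Propositions}
\crefname{lmm}{Lemma}{Lemmas}
\crefname{thm}{Theorem}{Theorems}
\crefname{crl}{Corollary}{Corollaries}
\crefname{mainthm}{Theorem}{Theorems}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\veps}{\varepsilon}
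\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Corr}{Corr}

\title[Reconstruction of bracelets and planar point sets]{Reconstruction numbers of bracelets \\ and planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the reconstruction problem for bracelets. A subset of $\ZZ_n$ is determined up to rotation and reflection by its subsets of at most $8$ elements, each given up to rotation and reflection. For multisets the corresponding number is $10$, and neither number can be lowered. We apply this to finite subsets of the Euclidean or hyperbolic plane. They are determined up to rigid motion by their subsets of at most $7$ points, and up to congruence by their subsets of at most $11$ points. In the Euclidean plane the previous bounds were $18$, due to Pebody--Radcliffe--Scott, and $36$. Our planar bounds are within three of the truth.
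\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

\subsection{Motivation}

\subsubsection{Decks and correlation functions}

Let a group $G$ act on a set $X$. By a \emph{multiset} in $X$ we mean a non-zero, finitely supported function $f : X \to \NN$, and we call $f$ a \emph{set} if it only takes the values $0$ and $1$. Two multisets are \emph{equivalent} if an element of $G$ carries one to the other. The \emph{$k$-deck} of $f$ is the function
\begin{equation*}
	D_k f(\Omega) = \sum_{(x_1, \dotsc, x_k) \in \Omega} f(x_1) \dotsm f(x_k)
\end{equation*}
on the $G$-orbits $\Omega \subseteq X^k$. It carries the same information as the list of all sub-multisets of $f$ of size at most $k$, each given up to the action of $G$ (see \Cref{sec:decks}). The \emph{reconstruction number} of the action, for sets or for multisets, is the least $k$ such that the $k$-deck always determines $f$ up to equivalence.

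The general problem was set up by Alon, Caro, Krasikov, and Roditty in \cite{ACKR1989}. Their counting argument gives bounds which are logarithmic in the size of the group or of the configuration. The same question occurs in crystallography, where the $k$-deck is the $k$th order correlation function of a periodic structure \cite{GM1995}. It also occurs in the design of invariant descriptors of atomic environments, where the $2$-deck and the $3$-deck are known to be insufficient \cite{PWBOCC2020}.

\subsubsection{Necklaces, bracelets, and the plane}

A multiset in $\ZZ_n$ considered up to rotation is a \emph{necklace}. If we consider it up to the dihedral group $D_n$, so that we may also turn it over, it is a \emph{bracelet}. Necklaces have been studied in detail.
\begin{enumerate}[label=(\alph*)]
	\item Gr\"unbaum and Moore \cite{GM1995} and Radcliffe and Scott \cite{RS1998} attacked the problem with the Fourier transform and the Galois group of the cyclotomic field. For multisets the $6$-deck always suffices and the $5$-deck does not; see \cite{GM1995} and Pebody's treatment of finite abelian groups in \cite{Pebody2004}.
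	\item For sets, Keleti and Kolountzakis \cite{KK2006} found the $n$ for which the $3$-deck suffices. Pebody \cite{Pebody2007} settled the case of odd $n$ and conjectured that the $4$-deck suffices for every $n$.
\end{enumerate}
Less is known for groups which are not abelian. Pebody, Radcliffe, and Scott proved in \cite{PRS2003} that a finite subset of the plane is determined up to rigid motion by its $18$-deck. Radcliffe and Scott \cite{RS2006} bounded the reconstruction number of an action by a product of contributions from a normal subgroup and from the quotient. Adding a reflection therefore at most doubles the known bounds, which gives $12$ for bracelets and $36$ for planar sets up to congruence. As far as we know, the exact value has not been determined for any of these three problems.

\subsection{Main results}

Our first result gives the exact values for bracelets.

\begin{mainthm} \label{thm:A}
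	Let $D_n$ act on $\ZZ_n$.
	\begin{enumerate}[label=(\alph*)]
		\item Two sets with the same $8$-deck are equivalent. For infinitely many $n$ there are inequivalent sets with the same $7$-deck.
		\item Two multisets with the same $10$-deck are equivalent. For infinitely many $n$ there are inequivalent multisets with the same $9$-deck.
	\end{enumerate}
	The reconstruction numbers of the action of $\mathrm{O}(2)$ on $\RR^2$ are likewise $8$ for sets and $10$ for multisets.
\end{mainthm}

The upper bounds are \Cref{thm:reflections}, the examples are in \Cref{crl:examples}, and the last assertion is \Cref{crl:centred}. The proof needs a version of Pebody's conjecture for necklaces with several colours, and we prove it along the way as \Cref{prp:rotations}.

Our second result concerns the full group of motions. A \emph{rigid motion} is an orientation-preserving isometry.

\begin{mainthm} \label{thm:B}
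	The reconstruction numbers $r$ of the Euclidean plane, and those of the hyperbolic plane, satisfy the following bounds.
	\begin{center}
	\begin{tabular}{lcc}
		\toprule
		group & sets & multisets \\
		\midrule
		rigid motions & $4 \leq r \leq 7$ & $6 \leq r \leq 8$ \\
		all isometries & $8 \leq r \leq 11$ & $10 \leq r \leq 12$ \\
		\bottomrule
	\end{tabular}
	\end{center}
\end{mainthm}

As in \cite{PRS2003}, we reduce from the plane to the circle. In that paper the reduction multiplies the order of the deck by three. We spend two or three points, once, on locating a centre, so our reduction has an additive cost. Unlike \Cref{thm:A}, \Cref{thm:B} does not determine the exact values: we do not know whether these extra points are really needed.

\subsubsection{Aside: the cost of a reflection} \label{sec:aside}

Here is an informal account of the numbers $8$ and $10$. To tell two bracelets $f$ and $g$ apart we need one Fourier monomial which distinguishes $g$ from the rotations of $f$, and another which distinguishes $g$ from the rotations of the mirror image of $f$. Their product does both jobs. This is the source of the doubling in \cite{RS2006}.

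For sets the two monomials may have length $4$ and involve disjoint collections of primes, so the doubling cannot be avoided. For multisets one would then expect $6 + 6$. However, every ambiguity which survives the $4$-deck is detected by three frequencies whose sum has $2$-power order, completed by at most three more which cancel that sum. Two such monomials can share their completion. The worst case is thus $4 + 6$.

\subsection{Summary of the paper}

\Cref{sec:bracelets} contains the proof of \Cref{thm:A} for finite cyclic groups. We first express equality of decks in terms of a phase function on the support of the Fourier transform. We then put the phases which are invisible to the $4$-deck in a normal form, and list short relations which detect them. This gives the upper bounds, first for rotations and then for reflections. The section ends with the examples.

In \Cref{sec:applications} we pass from $\ZZ_n$ to the circle and from the circle to the plane, proving \Cref{thm:B}. \Cref{sec:appendix} collects elementary facts about decks and about Fourier transforms modulo $2$.

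\subsection{Notation}

\begin{itemize}
	\item $\ZZ_n$ is the ring of integers modulo $n$ and $\zeta = e^{2\pi i/n}$. For a unit $u \in \ZZ_n^\times$, $\sigma_u$ is the automorphism of $\QQ(\zeta)$ sending $\zeta$ to $\zeta^u$.
	\item $\ord(a)$ is the additive order of $a \in \ZZ_n$. Two elements have the same order if and only if one is a unit multiple of the other.
	\item If $H$ is a finite cyclic group and $p$ is a prime, then $H_p$ is the $p$-primary part of $H$ and $a_p \in H_p$ is the component of $a \in H$. The \emph{odd part} of $a$ is $a - a_2$.
	\item $C$ is a finite set of \emph{colours}. The groups $\ZZ_n$ and $D_n$ act on $\ZZ_n \times C$ through the first factor, and $f^-(x,c) = f(-x,c)$ is the mirror image of $f$.
	\item $\what{f}(a,c) = \sum_{x} f(x,c) \zeta^{ax}$, and $\what{f}(a) \in \CC^C$ is the vector with these entries. The Fourier transform of $f^-$ is the complex conjugate of $\what{f}$.
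	\item $\TT \subseteq \CC^\times$ is the unit circle.
\end{itemize}

\section{Reconstruction of bracelets} \label{sec:bracelets}

In this section $f$ and $g$ are multisets in $\ZZ_n \times C$. Colours play no role in \Cref{thm:A} for $\ZZ_n$, but they will record the distance from the centre in \Cref{sec:applications}.

\subsection{Decks in terms of phases}

\subsubsection{Monomials}

\begin{dfn}
	A \emph{relation of length $k$} is a tuple $R = (a_1, \dotsc, a_k)$ in $\ZZ_n$ with sum $0$. A \emph{monomial of length $k$} is a function
	\begin{equation*}
		M(f) = \what{f}(a_1, c_1) \dotsm \what{f}(a_k, c_k)
	\end{equation*}
	given by a relation of length $k$ and colours $c_1, \dotsc, c_k$.
\end{dfn}

\begin{lmm} \label{lmm:monomials}
	The multisets $f$ and $g$ have the same $k$-deck under $\ZZ_n$ if and only if $M(f) = M(g)$ for all monomials of length at most $k$. They have the same $k$-deck under $D_n$ if and only if $\operatorname{Re} M(f) = \operatorname{Re} M(g)$ for all such monomials.
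\end{lmm}

\begin{proof}
	By \Cref{sec:decks}, the $k$-deck determines all the smaller decks, and under $\ZZ_n$ it is equivalent to the correlation function
	\begin{equation*}
		\Corr_f\big((x_1,c_1), \dotsc, (x_k,c_k)\big) = \sum_{s \in \ZZ_n} \prod_{i=1}^k f(x_i + s, c_i).
	\end{equation*}
	The Fourier transform of $\Corr_f$ in the variables $x_i$ is $n \prod_i \what{f}(a_i,c_i)$ if $\sum_i a_i = 0$, and is zero otherwise. Under $D_n$ the deck is equivalent to $\Corr_f + \Corr_{f^-}$, and $M(f^-) = \conj{M(f)}$.
\end{proof}

\subsubsection{Spectra and phases}

The \emph{spectrum} of $f$ is $O = \{a \in \ZZ_n \mid \what{f}(a) \neq 0\}$. It contains $0$ and it is also the spectrum of $f^-$. Since $\what{f}(ua) = \sigma_u \what{f}(a)$ for every unit $u$, it has the following property:
\begin{equation} \label{eqn:stable}
	\text{if } a \in O \text{ and } \ord(a') = \ord(a), \text{ then } a' \in O.
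\end{equation}
We write $H \subseteq \ZZ_n$ for the subgroup generated by $O$. For every prime $p$, some element of $O$ has a $p$-component which generates $H_p$.

\begin{dfn}
	For a function $\theta : O \to \CC^\times$ and a tuple $R = (a_1, \dotsc, a_k)$ in $O$, put $\theta(R) = \prod_i \theta(a_i)$. We call $\theta$ a \emph{phase of order $k$} if $\theta(R) = 1$ for every relation $R$ in $O$ of length at most $k$. We call $\theta$ \emph{trivial} if it is the restriction of a character of $H$.
\end{dfn}

Multiplying $\theta$ by a character of $H$ does not change its values on relations. A phase of order at least $2$ satisfies $\theta(-a) = \theta(a)^{-1}$.

\begin{lmm} \label{lmm:phases}
	Let $k \geq 2$. Then $f$ and $g$ have the same $k$-deck under $\ZZ_n$ if and only if they have the same spectrum $O$ and $\what{g} = \theta \what{f}$ on $O$ for a phase $\theta$ of order $k$. In that case:
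	\begin{enumerate}
		\item $\theta(ua) = \sigma_u \theta(a)$ for all $a \in O$ and all units $u$;
		\item by translating $f$ we can multiply $\theta$ by any character of $H$;
		\item $g$ is a translate of $f$ if and only if $\theta$ is trivial.
	\end{enumerate}
\end{lmm}

\begin{proof}
	Equality of the monomials of length $2$ says that the Hermitian matrices $\what{f}(a) \what{f}(a)^\ast$ and $\what{g}(a) \what{g}(a)^\ast$ are equal. Hence the spectra agree, and $\what{g}(a) = \theta(a) \what{f}(a)$ for a unique scalar $\theta(a) \neq 0$ when $a \in O$. Given this, the first assertion is \Cref{lmm:monomials}. Property (1) is inherited from $\what{f}$ and $\what{g}$. Translating $f$ by $s$ multiplies $\what{f}(a)$ by $\zeta^{as}$, and every character of $H$ has this form. This gives (2) and (3).
\end{proof}

\subsection{Phases of order four}

Fix a spectrum $O$, and let $H$ be the subgroup it generates. If $3$ divides $|H|$, choose an isomorphism $H/3H \cong \ZZ_3$ and let $\veps(a) \in \{0, 1, -1\}$ represent the class of $a$. Otherwise put $\veps = 0$. In both cases $\veps(a)$ only depends on the odd part of $a$.

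We say that $a \in H$ is \emph{high} if $a \notin 2H$, and \emph{low} otherwise. Put $h(a) = 1$ in the first case and $h(a) = 0$ in the second. Then $(-1)^h$ is a character of $H$, and $h(a)$ only depends on $\ord(a)$. If $|H|$ is even then $O$ contains a high element.

\subsubsection{A normal form}

\begin{dfn}
	A phase $\theta$ of order $4$ is in \emph{normal form} if
	\begin{equation*}
		\theta(a) = s(\ord a) \, \beta^{\veps(a)}
	\end{equation*}
	for some signs $s(d) \in \{\pm 1\}$ and some $\beta \in \CC^\times$.
\end{dfn}

\begin{prp} \label{prp:normal-form}
	Every phase of order $4$ is the product of a character of $H$ and a phase in normal form.
\end{prp}

\begin{proof}
	For $x \in O - O$ put
	\begin{equation*}
		\delta(x) = \theta(a)/\theta(a'), \quad \text{where } a, a' \in O \text{ and } a - a' = x.
	\end{equation*}
	This is well defined: if $a - a' = b - b'$ then $(a, -a', -b, b')$ is a relation of length $4$.

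	Let $K_p = H_p$ for $p \geq 5$ and let $K_p = pH_p$ for $p = 2, 3$. We claim that $\delta$ is defined on $K_p$ and is a homomorphism there. We may assume $K_p \neq 0$. Given $x, y \in K_p$, there is a generator $z$ of $H_p$ such that $z + x$ and $z + x + y$ are also generators. For $p = 2, 3$ any generator works, and for $p \geq 5$ we only have to avoid three of the $p$ classes modulo $pH_p$. By \eqref{eqn:stable} there is $a \in O$ with $a_p = z$, and then $a + x$ and $a + x + y$ lie in $O$. Therefore
	\begin{equation*}
		\delta(x+y) = \frac{\theta(a+x+y)}{\theta(a+x)} \cdot \frac{\theta(a+x)}{\theta(a)} = \delta(y) \delta(x).
	\end{equation*}
	These homomorphisms define a character of $\bigoplus_p K_p$, which extends to $H$. After dividing $\theta$ by the extension we may assume that $\delta = 1$ on every $K_p$.

	Now suppose that $a, a' \in O$ have the same order and that $\veps(a) = \veps(a')$. Then $a_p - a'_p \in K_p$ for every $p$. For $p = 2$ this holds because $a_2$ and $a_2'$ have the same order, and for $p = 3$ because of the condition on $\veps$. We can thus pass from $a$ to $a'$ by changing one primary component at a time, without leaving $O$ and without changing the value of $\theta$. So $\theta(a)$ only depends on $\ord(a)$ and $\veps(a)$.

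	If $\veps(a) = 0$ then $\theta(a) = \theta(-a) = \theta(a)^{-1}$, so $\theta(a)$ is a sign which only depends on $\ord(a)$. If $3 \nmid |H|$ we are done. Otherwise fix $x \in H_3$ with $\veps(x) = 1$. When $a \in O$ has $\veps(a) = 1$, the element $a + x$ has the same order and the same value of $\veps$ as $-a$. Hence
	\begin{equation*}
		\delta(x) = \theta(a+x)/\theta(a) = \theta(-a)/\theta(a) = \theta(a)^{-2}.
	\end{equation*}
	Choose $\beta$ with $\beta^{-2} = \delta(x)$. Then $\theta(a) = s(\ord a) \beta$ whenever $\veps(a) = 1$. The case $\veps(a) = -1$ follows from $\theta(a) = \theta(-a)^{-1}$.
\end{proof}

\begin{dfn}
	The spectrum $O$ is \emph{mixed} if it contains a high element and a low element with the same odd part. We put $\ell(O) = 5$ if $O$ is mixed and $\ell(O) = 6$ otherwise.
\end{dfn}

\begin{lmm} \label{lmm:odd-part}
	Let $\theta$ be in normal form. There is a sign $\kappa \in \{\pm 1\}$ such that
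	\begin{equation*}
		\theta(a)/\theta(a') = \kappa^{h(a) - h(a')}
	\end{equation*}
	whenever $a, a' \in O$ have the same odd part.
\end{lmm}

\begin{proof}
	We may assume that $|H|$ is even. Let $\delta$ be as in the previous proof and let $a_0 \in O$ be high. For $x \in 2H_2$ the elements $a_0$ and $a_0 + x$ have the same order and the same odd part, so $\delta(x) = 1$. This proves the formula when $h(a) = h(a')$.

	Suppose next that $a$ is high and $a'$ is low. The ratio $\theta(a)/\theta(a')$ is a sign, because $\veps(a) = \veps(a')$. Let $(b, b')$ be another pair of this kind. The element $b' + (a - a')$ has the same order and the same odd part as $b$, so it lies in $O$ and has the same value of $\theta$ as $b$. Thus $\theta(b)/\theta(b') = \delta(a - a') = \theta(a)/\theta(a')$, and we take $\kappa$ to be this common value.
\end{proof}

\subsubsection{Test relations}

The following proposition makes the second half of \Cref{sec:aside} precise. Note that the relations in it depend only on $O$, so we may use them for two different phases at once.

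\begin{prp} \label{prp:test}
	There are relations $R(a)$ in $O$ of length at most $\ell(O)$, for $a \in O$, and relations $R(a,a')$ in $O$ of length at most $\ell(O) + 3$, for $a, a' \in O$ with $h(a) \geq h(a')$, such that every phase $\theta$ of order $4$ has the following properties:
	\begin{enumerate}
		\item $\theta(R(a,a')) = \theta(R(a)) / \theta(R(a'))$;
		\item if $\theta(R(a)) = 1$ for all $a \in O$, then $\theta$ is trivial.
	\end{enumerate}
\end{prp}

\begin{proof}
	By \Cref{prp:normal-form} it is enough to check the two properties when $\theta$ is in normal form. For $a \in O$ with $2$-component $t$ and odd part $b$, define the triple
	\begin{equation*}
		\tau(a) = (a, \; a, \; -t - 2b).
	\end{equation*}
	Its sum is $t$. Its last entry has the same order as $a$, and it has the same value of $\veps$ because $-2 \equiv 1 \pmod 3$. Hence $\tau(a)$ lies in $O$ and $\theta(\tau(a)) = \theta(a)^3$.

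	Next we define, for every $t \in H_2$, a tuple $\gamma(t)$ in $O$ with sum $-t$ and length at most $\ell(O) - 3$. If $|H|$ is even, fix a high element $a_0 \in O$, with odd part $b_0$. If $|H|$ is odd, put $a_0 = 0$.
	\begin{itemize}
		\item If $t$ is low, put $\gamma(t) = (a_0 - t, -a_0)$. Then $\theta(\gamma(t)) = 1$.
		\item If $t$ is high and $O$ is mixed, fix a low element $a_1 \in O$ whose odd part is shared by a high element of $O$, and put $\gamma(t) = (a_1 - t, -a_1)$. Then $\theta(\gamma(t))$ is the sign $\kappa$ of \Cref{lmm:odd-part}.
		\item If $t$ is high and $O$ is not mixed, let $\gamma(t)$ be the negative of the triple $\tau(t + b_0)$. Then $\theta(\gamma(t)) = \theta(a_0)^{-3}$.
	\end{itemize}
	In every case $\theta(\gamma(t)) = \lambda^{-h(t)}$, where $\lambda$ does not depend on $t$. Namely, $\lambda = 1$ if $|H|$ is odd, $\lambda = \kappa$ if $O$ is mixed, and $\lambda = \theta(a_0)^3$ otherwise.

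	We obtain relations by concatenation:
	\begin{equation*}
		R(a) = \big(\tau(a), \, \gamma(a_2)\big), \qquad R(a,a') = \big(\tau(a), \, -\tau(a'), \, \gamma(a_2 - a_2')\big).
	\end{equation*}
	They have the required lengths, and $\theta(R(a)) = \theta(a)^3 \lambda^{-h(a)}$. If $h(a) \geq h(a')$ then $h(a_2 - a_2') = h(a) - h(a')$, which gives (1).

	For (2), assume that $\theta^3 = \lambda^h$ on $O$. Then $\lambda$ is a sign. This is clear in the first two cases, and in the third we have $\lambda = \theta(-a_0)^3 = \lambda^{-1}$. So $\lambda^h$ is a character, and $\theta_1 = \lambda^h \theta$ satisfies $\theta_1^3 = 1$ and $\theta_1^2 = \beta^{2\veps}$. It follows that $\theta_1 = \theta_1^4 = (\beta^4)^\veps$. If $3 \nmid |H|$ this says that $\theta_1 = 1$. Otherwise $\beta^4$ is a value of $\theta_1$, hence a cube root of unity, and $(\beta^4)^\veps$ is a character of $H$. In both cases $\theta$ is trivial.
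\end{proof}

\subsection{The upper bounds}

\subsubsection{Rotations}

Part (2) of the next proposition refines the bound $6$ of \cite{GM1995, Pebody2004}.

\begin{prp} \label{prp:rotations}
	Let $O$ be the spectrum of $f$.
	\begin{enumerate}
		\item If $f$ and $g$ have the same $4$-deck under $\ZZ_n$, then $g$ is congruent modulo $2$ to a translate of $f$. In particular, if $f$ and $g$ are sets then $g$ is a translate of $f$.
		\item If $f$ and $g$ have the same $\ell(O)$-deck under $\ZZ_n$, then $g$ is a translate of $f$.
	\end{enumerate}
\end{prp}

\begin{proof}
	Part (2) follows from \Cref{lmm:phases} and \Cref{prp:test}(2).

	For (1), write $\what{g} = \theta \what{f}$ with $\theta$ a phase of order $4$. After translating $f$ we may assume that $\theta$ is in normal form. Let $m$ be the odd part of $n$, and let $\cO$ be the ring $\ZZ_{(2)}[e^{2\pi i/m}]$, where $\ZZ_{(2)}$ is the localisation of $\ZZ$ at $2$. We will translate $f$ twice more.

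	First we arrange that every value of $\theta$ lies in $1 + 2\cO$. If $3 \nmid |H|$ the values are signs and there is nothing to do. Otherwise, after changing the sign of $\beta$ if necessary, $\beta = \theta(a)$ for some $a$ with $\veps(a) = 1$. By \Cref{lmm:phases}(1), $\sigma_u \beta = \theta(ua)$. This equals $\beta$ if $u \equiv 1 \pmod 3$ and $\beta^{-1}$ if $u \equiv -1 \pmod 3$. So $\beta$ lies in $\QQ(\omega)$, where $\omega = e^{2\pi i/3}$, and $\beta \conj{\beta} = 1$. The prime $2$ is inert in $\QQ(\omega)$, so $\beta$ and $\conj{\beta}$ have the same valuation at $2$. Hence $\beta$ is a unit of $\ZZ_{(2)}[\omega] \subseteq \cO$. The residue field of $\ZZ_{(2)}[\omega]$ has four elements, so $\beta \equiv \omega^j \pmod 2$ for some $j$. Dividing $\theta$ by the character $\omega^{j\veps}$ preserves the normal form and makes $\beta \equiv 1 \pmod 2$, as required.

	Second, we multiply $\theta$ by the character $\kappa^h$, with $\kappa$ as in \Cref{lmm:odd-part}. The values remain in $1 + 2\cO$, and now $\theta(a)$ only depends on the odd part $b$ of $a$. Call this value $\theta_b$, and put $\theta_b = 1$ if no element of $O$ has odd part $b$.

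	Fix a colour and consider the partial Fourier transforms $f_b$ and $g_b$ of \Cref{sec:mod-two}. By \Cref{lmm:partial}(1) we have $g_b = \theta_b f_b$. Hence $g_b - f_b$ takes values in $2\cO$ for every $b$, and \Cref{lmm:partial}(2) shows that $g \equiv f \pmod 2$.
\end{proof}

\subsubsection{Reflections}

\begin{thm} \label{thm:reflections}
	Let $O$ be the spectrum of $f$.
	\begin{enumerate}
		\item If $f$ and $g$ are sets with the same $8$-deck under $D_n$, then they are equivalent under $D_n$.
		\item If $f$ and $g$ have the same $(\ell(O) + 4)$-deck under $D_n$, then they are equivalent under $D_n$.
	\end{enumerate}
	In particular the $10$-deck always suffices.
\end{thm}

\begin{proof}
	Put $j = 4$ in case (1) and $j = \ell(O)$ in case (2). Then $f$ and $g$ have the same $(j+4)$-deck under $D_n$. The monomial $\what{f}(a,c) \what{f}(-a,c)$ is real, so \Cref{lmm:monomials} gives $|\what{f}(a,c)| = |\what{g}(a,c)|$ for all $a$ and $c$. For any monomial $M$ of length at most $j+4$, the numbers $M(f)$ and $M(g)$ therefore have the same modulus and the same real part. That is,
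	\begin{equation} \label{eqn:dichotomy}
		M(g) = M(f) \quad \text{or} \quad M(g) = \conj{M(f)}.
	\end{equation}
	Call $M$ \emph{direct} if only the first equation holds, and \emph{reversed} if only the second holds. In either case $M(f)$ is not real.

	If $M_1$ is direct and $M_2$ is reversed, then their lengths add up to more than $j+4$. Otherwise \Cref{lmm:monomials} would apply to $M_1 M_2$ and give
	\begin{equation*}
		0 = \operatorname{Re}\big(M_1(f) \conj{M_2(f)}\big) - \operatorname{Re}\big(M_1(f) M_2(f)\big) = 2 \operatorname{Im} M_1(f) \operatorname{Im} M_2(f),
	\end{equation*}
	which is false.

	If there is no reversed monomial of length at most $j$, then $f$ and $g$ have the same $j$-deck under $\ZZ_n$, and $g$ is a translate of $f$ by \Cref{prp:rotations}. In the same way, if there is no direct monomial of length at most $j$ then $g$ is a translate of $f^-$. So assume that both kinds occur in length at most $j$. By the previous paragraph, neither kind occurs in length at most $4$. In case (1) this is already a contradiction.

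	In case (2) it follows that $f$, $f^-$, and $g$ all have the same $4$-deck under $\ZZ_n$. Write
	\begin{equation*}
		\what{g} = \theta \, \what{f} = \theta' \, \what{f^-}
	\end{equation*}
	with $\theta$ and $\theta'$ phases of order $4$ on $O$. The phase $\theta$ is non-trivial because there is a reversed monomial, and $\theta'$ is non-trivial because there is a direct one. By \Cref{prp:test}(2) there are $a, a' \in O$ with $\theta(R(a)) \neq 1$ and $\theta'(R(a')) \neq 1$.

	We claim that some relation $R$ in $O$ of length at most $j+3$ has both $\theta(R) \neq 1$ and $\theta'(R) \neq 1$. If neither $R(a)$ nor $R(a')$ works, then $\theta'(R(a)) = \theta(R(a')) = 1$. In that case \Cref{prp:test}(1) shows that $R(a,a')$ works if $h(a) \geq h(a')$, and that $R(a',a)$ works otherwise.

	Choose colours so that the monomial $M$ associated with $R$ has $M(f) \neq 0$. Then
	\begin{equation*}
		M(g) = \theta(R) M(f) \neq M(f) \quad \text{and} \quad M(g) = \theta'(R) \conj{M(f)} \neq \conj{M(f)},
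	\end{equation*}
	contradicting \eqref{eqn:dichotomy}.
\end{proof}

\subsection{The lower bounds}

From here to the end of the section there is only one colour. We freely identify a product of cyclic groups of pairwise coprime orders with a cyclic group.

\begin{dfn}
	A multiset $A$ in a finite cyclic group is \emph{$j$-deceptive} if $A$ and $A^-$ have the same $j$-deck under translations, but $A^-$ is not a translate of $A$.
\end{dfn}

\subsubsection{Deceptive necklaces}

The next two examples are variants of the known examples for necklaces in \cite{GM1995, KK2006, Pebody2007}. They are arranged so that the two necklaces are mirror images of one another.

\begin{lmm} \label{lmm:five}
	There is a $5$-deceptive multiset in $\ZZ_{30}$.
\end{lmm}

\begin{proof}
	Define $\alpha : \ZZ_3 \to \ZZ$ by $\alpha(0) = 2$ and $\alpha(\pm 1) = -1$. Define $\gamma : \ZZ_5 \to \ZZ$ by $\gamma(\pm 1) = \pm 1$ and $\gamma = 0$ elsewhere. Let
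	\begin{equation*}
		A(e,x,y) = 3 + (-1)^e \big(\alpha(x) + \gamma(y)\big)
	\end{equation*}
	on $\ZZ_2 \times \ZZ_3 \times \ZZ_5$. Its spectrum consists of $0$, the elements of order $6$, and the elements of order $10$. Since $\alpha$ is even and $\gamma$ is odd, $\what{A^-} = \theta \what{A}$, where $\theta = -1$ on the elements of order $10$ and $\theta = 1$ on the others.

	A relation $R$ with $\theta(R) \neq 1$ has an odd number of entries of order $10$. Looking at $2$-components, we see that it also has an odd number of entries of order $6$. Looking at $5$-components and $3$-components, we see that neither number is $1$. So $R$ has length at least $6$, and $\theta$ is a phase of order $5$. On the other hand, three entries $(1,1,0)$ together with $(1,0,1)$, $(1,0,1)$, and $(1,0,-2)$ form a relation on which $\theta = -1$. Thus $\theta$ is non-trivial, and we conclude by \Cref{lmm:phases}.
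\end{proof}

\begin{lmm} \label{lmm:three}
	If $m, r, p, q$ are distinct odd primes, there is a $3$-deceptive set in $\ZZ_{mrpq}$.
\end{lmm}

\begin{proof}
	Let $\Gamma_p \subseteq \ZZ_r \times \ZZ_p$ be the graph of the function which sends $\pm 1$ to $\pm 1$ and everything else to $0$, and define $\Gamma_q$ in the same way. These graphs are invariant under negation. They are not invariant under any non-zero translation $(i_0, x_0)$. Indeed, applying such a translation $r$ times shows that $x_0 = 0$, and a non-constant function on $\ZZ_r$ has no non-zero period.

	For $s \in \ZZ_r$, let $B_s \subseteq \ZZ_m \times \ZZ_r \times \ZZ_p \times \ZZ_q$ be the union of the two pieces
	\begin{equation*}
		\{(u,i,x,y) \mid u = 0, \ (i,x) \in \Gamma_p\}, \qquad \{(u,i,x,y) \mid u = \pm 1, \ (i-s,y) \in \Gamma_q\}.
	\end{equation*}
	Then $B_s^- = B_{-s}$. We will show that $B_1$ is $3$-deceptive.

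	Let us count the translations $(u,i,x,y)$ which carry a given triple of points into $B_s$. Fix a value of $u$ for which this is possible. It determines which of the three points must land in the first piece and which in the second. For this $u$ the count is
	\begin{equation*}
		\sum_{i \in \ZZ_r} N_p(i) N_q(i - s),
	\end{equation*}
	where $N_p(i)$ is the number of admissible $x$, $N_q(i-s)$ is the number of admissible $y$, and the functions $N_p$ and $N_q$ do not depend on $s$. One of the pieces receives at most one point. The corresponding function is then constant, since $\Gamma_p$ and $\Gamma_q$ are graphs of functions. So the count does not depend on $s$, and all the $B_s$ have the same $3$-deck.

	Suppose that a translation $(u_0,i_0,x_0,y_0)$ carries $B_1$ to $B_{-1}$. The slice $u = 0$ is the only one which is not invariant under $\ZZ_p$, so $u_0 = 0$. The first piece then forces $i_0 = 0$ and the second forces $i_0 = -2$. This is impossible because $r$ is odd.
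\end{proof}

\subsubsection{Combining two necklaces}

\begin{prp} \label{prp:combine}
	Let $m \geq 3$, $n_1$, and $n_2$ be pairwise coprime. Let $A$ be a $j_1$-deceptive multiset in $\ZZ_{n_1}$ and let $B$ be a $j_2$-deceptive multiset in $\ZZ_{n_2}$. Then there are inequivalent bracelets in $\ZZ_{m n_1 n_2}$ with the same $(j_1 + j_2 + 1)$-deck. They are sets if $A$ and $B$ are sets.
\end{prp}

\begin{proof}
	Define a multiset in $\ZZ_m \times \ZZ_{n_1} \times \ZZ_{n_2}$ by
	\begin{equation*}
		(A \star B)(u,x,y) =
		\begin{cases}
			A(x) & u = 0, \\
			B(y) & u = \pm 1, \\
			0 & \text{otherwise}.
		\end{cases}
	\end{equation*}
	Note that $(A \star B)^- = A^- \star B^-$. We take $f = A \star B$ and $g = A \star B^-$.

	Fix points $(u_i, x_i, y_i)$ for $1 \leq i \leq k = j_1 + j_2 + 1$. Let $U$ be the set of $u \in \ZZ_m$ such that $u_i + u \in \{0, \pm 1\}$ for all $i$. For $u \in U$, let $\mathbf{x}_u$ be the tuple of those $x_i$ with $u_i + u = 0$, and let $\mathbf{y}_u$ be the tuple of those $y_i$ with $u_i + u = \pm 1$. At the chosen points,
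	\begin{equation*}
		\Corr_{A \star B} = \sum_{u \in U} \Corr_A(\mathbf{x}_u) \Corr_B(\mathbf{y}_u),
	\end{equation*}
	where the correlation of an empty tuple is the order of the group. The same formula holds with $A^-$ or $B^-$ in place of $A$ or $B$. Therefore
	\begin{multline*}
		(\Corr_f + \Corr_{f^-}) - (\Corr_g + \Corr_{g^-}) \\
		= \sum_{u \in U} \big(\Corr_A - \Corr_{A^-}\big)(\mathbf{x}_u) \cdot \big(\Corr_B - \Corr_{B^-}\big)(\mathbf{y}_u).
	\end{multline*}
	For each $u$, either $\mathbf{x}_u$ has length at most $j_1$ or $\mathbf{y}_u$ has length at most $j_2$. So every term vanishes, and $f$ and $g$ have the same $k$-deck under the dihedral group.

	Since $A$ is deceptive it is not constant. Hence in both $f$ and $g$ the slice $u = 0$ is the only one which is not invariant under $\ZZ_{n_1}$, and an equivalence must preserve this slice. If the equivalence is a rotation, then $B^-$ is a translate of $B$. If it is a reflection, then $A^-$ is a translate of $A$. Both are excluded by hypothesis.
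\end{proof}

\begin{crl} \label{crl:examples}
	For infinitely many $n$ there are sets in $\ZZ_n$ which have the same $7$-deck under $D_n$ and are not equivalent under $D_n$. For infinitely many $n$ there are multisets in $\ZZ_n$ which have the same $9$-deck under $D_n$ and are not equivalent under $D_n$.
\end{crl}

\begin{proof}
	For sets, apply \Cref{prp:combine} to two examples from \Cref{lmm:three} built on disjoint collections of primes. For multisets, apply it to the example of \Cref{lmm:five} and an example from \Cref{lmm:three} built on primes larger than $5$. In both cases $m$ can be any sufficiently large prime.
\end{proof}

\section{Applications to planar point sets} \label{sec:applications}

Let $P$ be the Euclidean or the hyperbolic plane, with a base point $o$. The stabiliser of $o$ is $\mathrm{SO}(2)$ in the group of rigid motions and $\mathrm{O}(2)$ in the group of all isometries. Polar coordinates identify $P \setminus \{o\}$ equivariantly with $\TT \times (0,\infty)$. We first treat the action of the stabiliser, and then explain how to recover a canonical base point from the deck.

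\subsection{Configurations with a fixed centre}

\subsubsection{Antipodal points}

The following criterion for a spectrum to be mixed saves one point for multisets in \Cref{thm:B}.

\begin{lmm} \label{lmm:antipodal}
	Let $n$ be even and let $f$ be a multiset in $\ZZ_n \times C$. Suppose that for some colour $c$ the function $F = f(-,c)$ is non-zero and satisfies $F(x) F(x + n/2) = 0$ for all $x$. Then the spectrum of $f$ is mixed.
\end{lmm}

\begin{proof}
	After dividing $F$ by a positive integer we may assume that it takes an odd value. Put $F^\pm(x) = F(x) \pm F(x + n/2)$; in this proof the superscript does not denote a mirror image. Then $F^+ \equiv F^- \pmod 2$, and by the hypothesis these functions are not zero modulo $2$. By \Cref{lmm:partial}(2) there is a $b$ of odd order such that the partial transform $(F^+)_b$ is non-zero modulo $2$. Then $(F^-)_b$ is non-zero as well.

	The Fourier transform of $F^+$ equals $2\what{F}$ on even residues and vanishes on odd ones, and the reverse is true for $F^-$. By \Cref{lmm:partial}(1), the spectrum of $f$ thus contains an even residue and an odd residue, both with odd part $b$. Because of the odd residue, $H$ contains the whole $2$-primary part of $\ZZ_n$. So the odd residue is high and the even one is low.
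\end{proof}

\subsubsection{From cyclic groups to the circle}

\begin{prp} \label{prp:circle}
	Let $G$ be $\mathrm{SO}(2)$ or $\mathrm{O}(2)$, acting on $P$ as the stabiliser of $o$. Put $e = 0$ in the first case and $e = 4$ in the second. Two multisets $f$ and $g$ in $P$ are equivalent under $G$ in each of the following situations:
	\begin{enumerate}
		\item they are sets with the same $(4+e)$-deck;
		\item they have the same $(6+e)$-deck;
		\item they have the same $(5+e)$-deck, and some circle about $o$ meets $\supp f$ but contains no antipodal pair of points of $\supp f$.
	\end{enumerate}
\end{prp}

\begin{proof}
	The deck determines the multiplicity of $o$ and the decks of the restriction to $P \setminus \{o\}$. So we may assume that $f$ and $g$ are multisets in $\TT \times C$, where $C$ is a finite set of radii. Let $Z \subseteq \TT$ be the set of angles which occur in $f$ or $g$. Let $A \subseteq \TT$ be the group generated by $Z$ and $-1$, and let $\Sigma \subseteq A$ be the finite set of products of at most three elements of $Z \cup Z^{-1} \cup \{-1\}$.

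	We have $A \cong \ZZ^r \times \ZZ_N$ with $N$ even. For a sufficiently large prime $q$ there is a homomorphism
	\begin{equation*}
		\varphi : A \to \ZZ_q \times \ZZ_N \cong \ZZ_n, \qquad n = qN,
	\end{equation*}
	which is the identity on $\ZZ_N$ and is injective on $\Sigma$. In particular $\varphi(-1) = n/2$. Let $f_\ast$ and $g_\ast$ be the images of $f$ and $g$ in $\ZZ_n \times C$, and let $G_n$ be $\ZZ_n$ or $D_n$ according to the choice of $G$.

	If two tuples in $A \times C$ are related by an element $z \mapsto vz^{\pm 1}$ of $G$, then $v \in A$, so their images are related by an element of $G_n$. Hence equality of $k$-decks under $G$ implies equality of the $k$-decks of $f_\ast$ and $g_\ast$ under $G_n$. Since $\varphi$ is injective on $\Sigma$, the images of sets are sets, and in situation (3) the hypothesis of \Cref{lmm:antipodal} holds for $f_\ast$. By \Cref{prp:rotations} or \Cref{thm:reflections}, we conclude that
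	\begin{equation*}
		g_\ast(x,c) = f_\ast(\eta x + s, c)
	\end{equation*}
	for some $s \in \ZZ_n$ and some sign $\eta$, with $\eta = 1$ if $G = \mathrm{SO}(2)$.

	Choose an angle $z_0$ of $g$ and an angle $w_0$ of $f$ with $\varphi(w_0) = \eta \varphi(z_0) + s$, and put $v = w_0 z_0^{-\eta}$. For every angle $z$ of $g$, the element $v z^\eta$ lies in $\Sigma$ and its image under $\varphi$ is $\eta \varphi(z) + s$. Injectivity on $\Sigma$ gives $g(z,c) = f(vz^\eta, c)$ for all such $z$ and all $c$. Since $f$ and $g$ have the same total mass, they are equivalent.
\end{proof}

\subsubsection{Examples on a circle}

Place $\ZZ_n$ on a circle about $o$ as the vertices of a regular $n$-gon. Two tuples in $\ZZ_n$ which are equivalent under $\ZZ_n$ are related by a rotation about $o$, and two which are equivalent under $D_n$ are related by an element of $\mathrm{O}(2)$. So multisets with equal decks in $\ZZ_n$ have equal decks in $P$, both for the stabiliser of $o$ and for the corresponding full group.

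All the examples of \Cref{sec:bracelets} are supported on at least three points, and three points lie on at most one circle. An isometry between two such examples therefore fixes $o$, and so it restricts to an element of $D_n$. If it is a rigid motion, it restricts to an element of $\ZZ_n$. Thus \Cref{lmm:five}, \Cref{lmm:three}, and \Cref{crl:examples} give the lower bounds in \Cref{thm:B}, as well as those in the following corollary. Together with \Cref{thm:reflections} and \Cref{crl:examples}, the corollary completes the proof of \Cref{thm:A}.

\begin{crl} \label{crl:centred}
	The reconstruction numbers of $\mathrm{O}(2)$ acting on $P$ are $8$ for sets and $10$ for multisets. Those of $\mathrm{SO}(2)$ are $4$ and $6$.
\end{crl}

\begin{proof}
	The upper bounds are \Cref{prp:circle}, and the lower bounds were just explained.
\end{proof}

Every isometry of $\RR^2$ fixing the origin extends to a rotation of $\RR^3$. So the same examples give non-congruent finite subsets of $\RR^3$ with the same $7$-deck under $\mathrm{SO}(3)$. In the language of \cite{PWBOCC2020}, correlations of seven neighbours of a central atom do not determine its environment.

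\subsection{Locating the centre}

\subsubsection{Anchors}

A non-empty finite subset of $P$ is contained in a unique closed disc of least radius. We call the radius of this disc the \emph{radius} of the subset, and its centre the \emph{centre} of the subset. We use the same words for tuples, and for multisets via their support. By Helly's theorem, the radius of a finite set is the largest radius of a triple of its points. (For the hyperbolic plane, apply Helly's theorem in the Klein model.) In particular the $3$-deck determines the radius.

\begin{dfn}
	A \emph{$j$-anchor} of a multiset $f$ in $P$ is a $j$-tuple of points of $\supp f$ which has the same radius as $f$.
\end{dfn}

Every multiset has a $3$-anchor. An anchor of $f$ has the same centre as $f$, by the uniqueness of the smallest disc containing the anchor.

\begin{prp} \label{prp:anchor}
	Let $G$ be the group of rigid motions or of all isometries of $P$, and let $G_o$ be the stabiliser of $o$. Let $k \geq 1$ and $j \geq 2$. Suppose that $f$ and $g$ both have centre $o$, that $f$ has a $j$-anchor, and that $f$ and $g$ have the same $(k+j)$-deck under $G$. Then they have the same $k$-deck under $G_o$.
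\end{prp}

\begin{proof}
	Since $k + j \geq 3$, the multisets $f$ and $g$ have the same radius $\rho$. The number
	\begin{equation*}
		W = \sum_{\mathbf{x} \in P^j \text{ of radius } \rho} f(x_1) \dotsm f(x_j)
	\end{equation*}
	is positive. It is determined by the $j$-deck, so it is the same for $g$.

	Let $\Omega \subseteq P^k$ be an orbit of $G_o$. Let $E \subseteq P^j \times P^k$ be the set of pairs $(\mathbf{x}, \mathbf{y})$ such that $\mathbf{x}$ has radius $\rho$ and some element of $G$ takes the centre of $\mathbf{x}$ to $o$ and takes $\mathbf{y}$ into $\Omega$. This is a union of $G$-orbits. Every $j$-tuple of radius $\rho$ in $\supp f$ has centre $o$, and so
	\begin{equation*}
		\sum_{(\mathbf{x}, \mathbf{y}) \in E} f(x_1) \dotsm f(x_j) f(y_1) \dotsm f(y_k) = W \cdot D_k f(\Omega).
	\end{equation*}
	The same formula holds for $g$, and the two left-hand sides are equal by hypothesis. Dividing by $W$ gives the claim.
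\end{proof}

\subsubsection{The planar bounds}

\begin{proof}[Proof of \Cref{thm:B}]
	It remains to prove the upper bounds. Put $e = 0$ for rigid motions and $e = 4$ for all isometries. Let $f$ and $g$ be multisets in $P$. After moving each of them by a rigid motion, we may assume that both have centre $o$.

	Suppose that $f$ and $g$ are sets with the same $(7+e)$-deck. By \Cref{prp:anchor} with $j = 3$, they have the same $(4+e)$-deck under $G_o$. They are therefore equivalent by \Cref{prp:circle}(1).

	Now suppose that $f$ and $g$ are multisets with the same $(8+e)$-deck. If $f$ has a $2$-anchor, then they have the same $(6+e)$-deck under $G_o$, and \Cref{prp:circle}(2) applies. If $f$ has no $2$-anchor, we use a $3$-anchor and find that they have the same $(5+e)$-deck under $G_o$. In this case $f$ has positive radius, and the boundary circle of its smallest disc meets $\supp f$. This circle contains no antipodal pair of points of $\supp f$, since such a pair would be a $2$-anchor. So \Cref{prp:circle}(3) applies.
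\end{proof}

\appendix

\section{Background on decks and Fourier transforms} \label{sec:appendix}

\subsection{Equivalent forms of the deck} \label{sec:decks}

Summing $D_k f$ over all orbits gives $|f|^k$, where $|f| > 0$ is the total mass of $f$. Summing it over the orbits which project onto a given orbit $\Omega \subseteq X^j$, for $j \leq k$, gives $|f|^{k-j} D_j f(\Omega)$. So the $k$-deck determines the $j$-deck.

To compare with the usual definition, let $x_1, \dotsc, x_r$ be distinct points. A tuple in which $x_i$ occurs $m_i$ times contributes $\prod_i f(x_i)^{m_i}$ to our deck. The sub-multiset in which $x_i$ has multiplicity $m_i$ occurs $\prod_i \binom{f(x_i)}{m_i}$ times in $f$. Powers and binomial coefficients are related by an invertible triangular change of basis which does not depend on the points. Hence $D_1 f, \dotsc, D_k f$ together determine, and are determined by, the number of sub-multisets of $f$ in each equivalence class of size at most $k$.

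Finally, if $G$ is finite then for $\mathbf{x} \in X^k$ we have
\begin{equation*}
	\sum_{\gamma \in G} f(\gamma x_1) \dotsm f(\gamma x_k) = |\mathrm{Stab}(\mathbf{x})| \cdot D_k f(G\mathbf{x}),
\end{equation*}
so the $k$-deck is equivalent to the correlation function on the left.

\subsection{Partial Fourier transforms modulo two} \label{sec:mod-two}

Write $\ZZ_n = Q \oplus L$, where $Q$ is the $2$-primary part and $L$ has odd order $m$. Let $\cO = \ZZ_{(2)}[e^{2\pi i/m}]$. For $F : \ZZ_n \to \ZZ$ and $b \in L$, the \emph{partial Fourier transform} of $F$ at $b$ is the function
\begin{equation*}
	F_b : Q \to \cO, \qquad F_b(x) = \sum_{y \in L} F(x+y) \zeta^{by}.
\end{equation*}

\begin{lmm} \label{lmm:partial}
	Let $F : \ZZ_n \to \ZZ$ be a function.
	\begin{enumerate}
		\item For each $b \in L$, the function $t \mapsto \what{F}(t+b)$ on $Q$ is the Fourier transform of $F_b$.
		\item All values of $F$ are even if and only if every $F_b$ takes values in $2\cO$.
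	\end{enumerate}
\end{lmm}

\begin{proof}
	The product of an element of $Q$ and an element of $L$ is zero in $\ZZ_n$. So $\what{F}(t+b) = \sum_{x \in Q} F_b(x) \zeta^{tx}$, which is (1). One direction of (2) is clear. For the other, Fourier inversion on $L$ gives
	\begin{equation*}
		m \, F(x+y) = \sum_{b \in L} F_b(x) \zeta^{-by}.
	\end{equation*}
	The claim follows because $m$ is odd and $2\cO \cap \ZZ = 2\ZZ$.
\end{proof}

\end{document}
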